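\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1.1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Model Averaging in $\ell_p$ Norm with the Optimal Oracle Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Model averaging combines $M$ given models into an estimator that is nearly as accurate as the best of them. Under Gaussian noise and the $\ell_2$ norm, $Q$-aggregation and its Bayesian form BMAX achieve this with leading constant $1$. For the other $\ell_p$ norms the known leading constant is $3$. We show that the optimal constant for every $1\le p<\infty$ is
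\[
C_p=\sup_Z\ \|Z-\E Z\|_{L^p}\big/\|Z\|_{L^p},
\]
where $Z$ ranges over real random variables. For example, $C_1=2$, $C_3\approx1.096$ and $C_4\approx1.212$. An explicit estimator, which extends the exponentiated loss of BMAX to $\ell_p$, attains $C_p$ both in deviation and in expectation. For $p<2$ and sample size $n$, its remainder has the optimal order $\sqrt{(\log M)/n}$, apart from an iterated logarithm added to $\log M$. Any smaller constant forces a remainder of order $n^{-1/6}$, even with two models. Model selection needs a constant of at least $2C_p-1$.
\end{abstract}

\section{Introduction}

We study model averaging when the error is measured in an $\ell_p$ norm. An unknown regression function is observed at $n$ fixed design points. Identifying functions with their vectors of values, we write the observations as
\begin{equation}\label{eq:model}
Y=\eta+\xi,\qquad \xi\sim\cN(0,\sigma^2I_n),
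\end{equation}
where $\eta\in\R^n$ is arbitrary and $\sigma$ is known. A dictionary $f_1,\dots,f_M\in\R^n$ is given. The error of an estimator $\hat\eta$ is
\[
\|\hat\eta-\eta\|_p=\Big(\frac1n\sum_{i=1}^n|\hat\eta_i-\eta_i|^p\Big)^{1/p},
\]
and we look for an \emph{oracle inequality}
\begin{equation}\label{eq:oracle}
\|\hat\eta-\eta\|_p\le C\min_{j}\|f_j-\eta\|_p+\Delta
\end{equation}
that holds with high probability. When the dictionary is misspecified the minimum does not vanish with $n$, so the leading constant $C$ determines the accuracy.

The case $p=2$ is well understood \cite{Nem00,Tsy03,Rig12}. The $Q$-aggregation estimator satisfies \eqref{eq:oracle} with $C=1$ and $\Delta$ of order $\sigma\sqrt{(\log M)/n}$, and even the stronger inequality between the squares \cite{DRZ12}. Dai, Han, Yang and Zhang \cite{DHYZ} showed that $Q$-aggregation is the dual of a Bayes estimator under an exponentiated least squares loss, which they call BMAX. These results depend on a property of the square: $\|f_j-\eta\|_2^2-\|f_k-\eta\|_2^2$ is affine in $\eta$, and can therefore be estimated accurately.

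This property fails for $p\ne2$. Goldenshluger \cite{Gol09} gave a selection rule, stated in the white noise model, that satisfies \eqref{eq:oracle} with $C=3$ for every $p$. See also \cite{JN22} for aggregation by tests in general norms. As far as we know, the constant $3$ has not been improved for $p\neq2$ in this model, and the optimal constant has remained open.

An answer is known for the related problem of density estimation in total variation. There the constant $3$ of Yatracos \cite{Yat85} is optimal for selection, and Bousquet, Kane and Moran \cite{BKM19} proved that $2$ is optimal for unrestricted estimators. The constant $2$ was later attained with a nearly optimal sample size \cite{BBEKM21}, and recently with the optimal one \cite{KST26}. These works bound the distance from the estimator to each model and then apply the triangle inequality, a route that gives the constant $2$ whatever the norm.

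In this paper we determine the optimal constant for all finite $p$. It is
\begin{equation}\label{eq:Cp}
C_p=\sup_{Z}\frac{\|Z-\E Z\|_{L^p}}{\|Z\|_{L^p}},
\end{equation}
the norm of the centering operator on real random variables. Theorem~\ref{thm:upper} gives an estimator that attains $C_p$, and Theorem~\ref{thm:lower} shows that no estimator does better at a comparable remainder. Since $C_p>1$ for $p\ne2$, the Euclidean norm is the only $\ell_p$ norm with an exact oracle inequality at such a remainder.

We obtain the estimator from the idea of \cite{DHYZ}: weight each model by the exponential of our own excess loss relative to it, and estimate by the Bayes rule for these weights. In $\ell_p$ the excess loss cannot be estimated. We show by duality that it has a suitable affine upper bound exactly when $C\ge C_p$, and we exponentiate this bound. The weights are then updated sequentially, as in Blackwell approachability \cite{Bla56}. Multiplicative weights with one fresh observation per round were used for total variation by Kale, Shaeiri and Talwar \cite{KST26}, and our case $p=1$ should be regarded as a Gaussian counterpart of their result. The main contribution is the range $1<p<\infty$.

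\section{Notations}

Norms and inner products on $\R^n$ are normalized: $\ip uv=\frac1n\sum_iu_iv_i$, $\|u\|_p^p=\frac1n\sum_i|u_i|^p$ and $\|u\|_\infty=\max_i|u_i|$. Thus $\|u\|_p$ is nondecreasing in $p$. Let $\Lambda^M$ be the probability simplex in $\R^M$, and fix a prior $\pi\in\Lambda^M$ with positive entries. We write
\[
s=\sigma/\sqrt n,\qquad B=\max_{j,k}\|f_j-f_k\|_\infty ,
\]
and assume $B>0$. Let $\varphi(a)=\sgn(a)|a|^{p-1}$. When $p=1$, the symbol $\varphi(0)$ stands for any number in $[-1,1]$, and $0^0=1$.

The constant \eqref{eq:Cp} was computed by Franchetti \cite{Fra90} and M\'ori \cite{Mor09}. One has $C_1=2$ and, for $1<p<\infty$,
\[
C_p=\max_{0\le\alpha\le1}\big(\alpha^{p-1}+(1-\alpha)^{p-1}\big)^{1/p}
\big(\alpha^{1/(p-1)}+(1-\alpha)^{1/(p-1)}\big)^{1-1/p}.
\]
In particular $C_2=1$ and $1<C_p<2$ for all other $p\in(1,\infty)$. Conjugate exponents have the same constant, and
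\[
C_{3/2}=C_3=\tfrac13(17+7\sqrt7)^{1/3}\approx1.096,\qquad
C_{4/3}=C_4=(1+2/\sqrt3)^{1/4}\approx1.212 .
\]
Our proofs use only the definition \eqref{eq:Cp} and the bounds $1<C_p\le2$ for $p\ne2$. Since \cite{DRZ12} covers $p=2$, all results below assume $1\le p<\infty$ and $p\ne2$.

\section{Model Averaging with Exponentiated $\ell_p$ Loss}\label{sec:bmax}

We first put BMAX in a form that extends to other norms. For parameters $\beta>0$ and $\nu\in(0,1)$, the BMAX estimator of \cite{DHYZ} minimizes over $\psi\in\R^n$ the function
\[
\sum_{j=1}^M\pi_j\exp\Big(-\frac\beta2\|f_j-Y\|_2^2+\frac{(1-\nu)\beta}{2}\|\psi-f_j\|_2^2\Big).
\]
Take $\nu=\beta s^2$ and set $g_j=f_j-\psi$. After expanding the squares, the first order condition becomes
\begin{equation}\label{eq:bmax}
\sum_{j=1}^M\lambda_jg_j=0,\qquad
\lambda_j\propto\pi_j\exp\Big(\beta\ip{g_j}{Y-\psi}-\frac{\beta^2s^2}{2}\|g_j\|_2^2\Big).
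\end{equation}
The first equation says that $\psi$ is the Bayes estimator for the weights $\lambda$. The second gives a large weight to a model if the data suggest that $\psi$ should move toward it. Its quadratic term corresponds to the variance penalty of $Q$-aggregation.

We keep the form of \eqref{eq:bmax} and change the loss. For $\lambda\in\Lambda^M$ let
\begin{equation}\label{eq:bary}
\psi(\lambda)\in\argmin_{\psi\in\R^n}\sum_{j=1}^M\lambda_j\|f_j-\psi\|_p^p .
\end{equation}
This is a scalar convex problem in each coordinate. For $p=1$ its solution is a weighted median, and we take the smallest one. In general $\psi(\lambda)$ is not a convex combination of the $f_j$. The next lemma supplies the vectors that replace $f_j-\psi$ in \eqref{eq:bmax}.

\begin{lemma}\label{lem:bary}
Let $\psi=\psi(\lambda)$. The vectors $g_j=\varphi(f_j-\psi)$, defined coordinatewise and with a suitable choice of $\varphi(0)$ in each coordinate when $p=1$, satisfy
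\begin{equation}\label{eq:balance}
\sum_{j=1}^M\lambda_jg_j=0 .
\end{equation}
For every $j$ we have $\|f_j-\psi\|_\infty\le B$ and $\|g_j\|_\infty\le B^{p-1}$. Moreover,
\begin{equation}\label{eq:gnorm}
\|g_j\|_2^2\le
\begin{cases}
\|f_j-\psi\|_p^{2p-2}, & p<2,\\
B^{p-2}\,\|f_j-\psi\|_p^{p}, & p>2 .
\end{cases}
\end{equation}
\end{lemma}

\section{Dual Representation of the Oracle Constant}

For the square, the identity $z^2=(z-a)^2+2az-a^2$ shows that the excess loss of $\psi$ relative to $f_j$ is at most $2\ip{g_j}{\eta-\psi}$. This is why the weights in \eqref{eq:bmax} track the right quantity. The following lemma is the substitute for this identity.

\begin{lemma}\label{lem:dual}
There is a constant $c_p\in[1,4^p]$ such that for all $z,a\in\R$,
\begin{equation}\label{eq:dual}
|z|^p\le C_p^p\,|z-a|^p+c_p\,\varphi(a)\,z .
\end{equation}
Conversely, if $|z|^p\le C^p|z-1|^p+cz$ for some $C>0$, some $c\in\R$ and all $z$, then $C\ge C_p$.
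\end{lemma}

Lemma~\ref{lem:dual} converts a moment inequality into a pointwise one, in the spirit of Burkholder's method (see \cite{FRS18} for its use in online learning). Apply it in each coordinate with $z=\eta_i-\psi_i$ and $a=f_{ji}-\psi_i$. This gives, for every $\eta$ and every $j$,
\begin{equation}\label{eq:affine}
\|\psi-\eta\|_p^p-C_p^p\,\|f_j-\eta\|_p^p\ \le\ c_p\,\ip{g_j}{\eta-\psi}.
\end{equation}
The right side of \eqref{eq:affine} is affine in $\eta$, so it can be estimated from the data. By \eqref{eq:balance}, its average under $\lambda$ is zero for \emph{every} $\eta$. It remains to choose the weights so that it is small for each $j$, and not only on average.

\section{Algorithm and Oracle Inequalities}

\subsection{Sequential $\ell_p$-BMAX}

If we solved \eqref{eq:bmax} with the new $g_j$, then $g_j$ would depend on the noise in a nonlinear way, and the analysis of $Q$-aggregation would not control $\ip{g_j}{\xi}$. We therefore build the exponent in \eqref{eq:bmax} in $T$ small steps, each of which uses independent noise.

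To do so we split the observation, following the device of \cite{Nem00}. Draw $\zeta^{(1)},\dots,\zeta^{(T)}$ independently from $\cN(0,T\sigma^2I_n)$, let $\bar\zeta$ be their average, and set
\begin{equation}\label{eq:split}
Y^{(t)}=Y+\zeta^{(t)}-\bar\zeta .
\end{equation}
These vectors are jointly Gaussian. The covariance of $Y^{(t)}$ and $Y^{(u)}$ is $T\sigma^2I_n$ if $t=u$ and zero otherwise. Hence they are i.i.d.\ with law $\cN(\eta,T\sigma^2I_n)$.

The best value of $\beta$ depends on the unknown oracle error, so we mix over a grid of values as in \cite{KvE15}. Let $K\ge1$ be the smallest integer with $2^{K-1}\ge B/s$, and put
\begin{equation}\label{eq:param}
\beta_k=\frac{2^k}{sB^{p-1}}\quad(0\le k<K),\qquad
T=\bigg\lceil\Big(\frac{4^{K-1}\,C_p}{C_p-1}\Big)^2\bigg\rceil .
\end{equation}
The procedure is given in Algorithm~\ref{alg}. For fixed $p$ it takes $O(1+n^2B^4/\sigma^4)$ iterations, and it does not depend on a confidence level.

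\begin{algorithm}[t]
\caption{Sequential $\ell_p$-BMAX}\label{alg}
\begin{algorithmic}
\REQUIRE Observation $Y$, noise level $\sigma$, dictionary $f_1,\dots,f_M$, prior $\pi$, exponent $p$.
\ENSURE Aggregate estimator $\hat\eta$.
\STATE Form $Y^{(1)},\dots,Y^{(T)}$ by \eqref{eq:split}, and let $w^{(0)}_{jk}=\pi_j/K$.
\FOR{$t=1,\dots,T$}
\STATE Let $\lambda^{(t)}\in\Lambda^M$ satisfy $\lambda^{(t)}_j\propto\sum_k\beta_kw^{(t-1)}_{jk}$.
\STATE Let $\psi^{(t)}=\psi(\lambda^{(t)})$, and let $g_j^{(t)}$ be the vectors of Lemma~\ref{lem:bary}.
\STATE Set $\displaystyle w^{(t)}_{jk}=w^{(t-1)}_{jk}\exp\Big(\frac{\beta_k}{T}\ip{g^{(t)}_j}{Y^{(t)}-\psi^{(t)}}-\frac{\beta_k^2s^2}{2T}\|g^{(t)}_j\|_2^2\Big)$.
\ENDFOR
\STATE Return $\hat\eta=\frac1T\sum_{t=1}^T\psi^{(t)}$.
\end{algorithmic}
\end{algorithm}

The analysis is in terms of the averages
\[
G_j=\frac1T\sum_{t=1}^T\ip{g_j^{(t)}}{\eta-\psi^{(t)}},\qquad
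U_j^2=\frac1T\sum_{t=1}^T\|g_j^{(t)}\|_2^2,\qquad
D_j^p=\frac1T\sum_{t=1}^T\|f_j-\psi^{(t)}\|_p^p .
\]
By \eqref{eq:affine}, $c_pG_j$ bounds the average excess loss relative to $f_j$. The next proposition bounds its exponential moment.

\begin{proposition}\label{prop:moment}
If $\min_j\|f_j-\eta\|_p\le B/(C_p-1)$, then Algorithm~\ref{alg} satisfies
\[
\E\sum_{j=1}^M\sum_{k=0}^{K-1}\frac{\pi_j}{K}\exp\Big(\frac{\beta_k}{2}G_j-\frac{\beta_k^2s^2}{2}U_j^2\Big)\le\sqrt e .
\]
\end{proposition}

The condition on $\eta$ costs nothing. When it fails, the oracle inequality follows from the triangle inequality.

\subsection{Oracle inequalities}

For $\delta\in(0,1)$ define
\begin{equation}\label{eq:rem}
\eps_j(\delta)=\sigma\sqrt{\frac1n\log\frac{2K}{\pi_j\delta}},\qquad
r_j(\delta)=
\begin{cases}
\eps_j(\delta), & p<2,\\
B^{1-2/p}\,\eps_j(\delta)^{2/p}, & p>2 .
\end{cases}
\end{equation}

\begin{theorem}\label{thm:upper}
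For every $\eta\in\R^n$ and $\delta\in(0,1)$, the output of Algorithm~\ref{alg} satisfies
\[
\|\hat\eta-\eta\|_p\le\min_{j}\Big\{C_p\,\|f_j-\eta\|_p+224\,r_j(\delta)\Big\}
\]
with probability at least $1-\delta$. Moreover,
\[
\E\|\hat\eta-\eta\|_p\le\min_{j}\Big\{C_p\,\|f_j-\eta\|_p+224\,r_j(1/e)\Big\}.
\]
\end{theorem}

Probabilities include the auxiliary variables in \eqref{eq:split}. By Jensen's inequality, the nonrandomized estimator $\E[\hat\eta\mid Y]$ satisfies the same bound in expectation. We have not tried to reduce the number $224$.

With the flat prior and $p<2$, the remainder is of order
\[
\sigma\sqrt{\frac{\log(M/\delta)+\log\log(e+B\sqrt n/\sigma)}{n}} .
\]
The iterated logarithm comes from the grid of temperatures. It affects only the constant once $M/\delta\ge\log(e+B\sqrt n/\sigma)$.

The same run of the algorithm also gives a selection rule. Its constant is below $3$ whenever $p>1$.

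\begin{corollary}\label{cor:select}
Let $\hat\jmath\in\argmin_jD_j$. With probability at least $1-\delta$,
\[
\|f_{\hat\jmath}-\eta\|_p\le\min_j\Big\{(C_p+1)\,\|f_j-\eta\|_p+231\,r_j(\delta)\Big\}.
\]
\end{corollary}

\section{Lower Bounds}

We now show that $C_p$ cannot be lowered. The regression function in the proof oscillates around zero with a skewed distribution of values. The skew decides which constant function approximates it best, but its sign cannot be detected through the noise. This is a moment matching argument of the kind used in \cite{LNS99}.

\begin{theorem}\label{thm:lower}
Let $C<C_p$. There are $c,c'>0$ and $n_0$, depending only on $p$ and $C$, with the following property. For all $n\ge n_0$ and $\sigma>0$, let the dictionary consist of the two constant vectors with entries $\pm c'\sigma n^{-1/6}$. Then for every estimator $\hat\eta$, randomized or not, there is $\eta\in\R^n$ such that
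\[
\Prob\Big(\|\hat\eta-\eta\|_p\ge C\min_j\|f_j-\eta\|_p+c\,\sigma n^{-1/6}\Big)\ge\frac13 .
\]
For estimators that take their values in the dictionary, the same statement holds for every $C<2C_p-1$.
\end{theorem}

For this dictionary and fixed $\delta$, the remainder $r_j(\delta)$ is $o(\sigma n^{-1/6})$, for $p<2$ as well as for $p>2$. Hence Theorem~\ref{thm:upper} is false with any constant below $C_p$, whatever number replaces $224$. Since $2C_p-1>C_p$, averaging has a strictly better leading constant than selection for every $p\ne2$.

The remainder is also of the right order, by a standard application of Fano's inequality.

\begin{proposition}\label{prop:fano}
Let $M\ge4$, and let $m$ be an integer with $8\log_2M\le m\le n$. There is a dictionary of size $M$ with $B=\frac\sigma2\sqrt{(\log M)/m}$ such that, for every estimator $\hat\eta$, some $\eta$ in the dictionary satisfies
\[
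\Prob\bigg(\|\hat\eta-\eta\|_p\ge\frac12\,B^{1-2/p}\Big(\frac{\sigma^2\log M}{32\,n}\Big)^{1/p}\bigg)\ge\frac38 .
\]
For $m=n$ the threshold is at least $\frac{\sigma}{32}\sqrt{(\log M)/n}$.
\end{proposition}

The oracle error is zero in Proposition~\ref{prop:fano}, so this bound applies whatever the leading constant.

The two theorems also identify the cost of misspecification for nonparametric classes. Let $p<2$, let $\sigma$ be fixed, and let $\mathcal F$ be a H\"older ball of smoothness $\alpha$ on $[0,1]$, observed at distinct design points. It has a uniform $\epsilon$-net whose cardinality has logarithm $O(\epsilon^{-1/\alpha})$ \cite{KT59}. Running Algorithm~\ref{alg} on such a net with $\epsilon=n^{-\alpha/(2\alpha+1)}$ gives, for every $\eta$,
\[
\E\|\hat\eta-\eta\|_p\le C_p\inf_{f\in\mathcal F}\|f-\eta\|_p+O\big(n^{-\alpha/(2\alpha+1)}\big),
\]
and the same bound holds at any fixed confidence level. If $\alpha>1/4$, this remainder is $o(n^{-1/6})$. Since $\mathcal F$ contains all small constant functions, Theorem~\ref{thm:lower} shows that $C_p$ is then the best constant in the deviation bound.

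\section{Conclusion}

We have shown that the optimal leading constant for model averaging in $\ell_p$ under Gaussian noise is the norm $C_p$ of the centering operator. This constant is the threshold at which the excess loss acquires the affine bound of Lemma~\ref{lem:dual}, and a sequential form of BMAX that exponentiates the bound attains it. Three points are not settled here. We do not know whether the iterated logarithm in \eqref{eq:rem} can be removed. The remainder for $p>2$ is optimal in terms of $B$, but need not be optimal for each dictionary. For selection rules and $p>1$, we have only placed the optimal constant between $2C_p-1$ and $C_p+1$.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:bary}}

The coordinate $\psi_i$ minimizes the convex function $u\mapsto\sum_j\lambda_j|f_{ji}-u|^p$. This function is strictly decreasing to the left of $\min_jf_{ji}$ and strictly increasing to the right of $\max_jf_{ji}$. So $\psi_i$ lies between these two values, which gives $|f_{ji}-\psi_i|\le B$ and $|g_{ji}|\le B^{p-1}$. Zero belongs to the subdifferential at $\psi_i$, and this is \eqref{eq:balance}.

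If $p<2$, the conjugate exponent $p'$ exceeds $2$, so
$\|g_j\|_2\le\|g_j\|_{p'}\le\|f_j-\psi\|_p^{p-1}$. If $p>2$, then
$g_{ji}^2\le B^{p-2}|f_{ji}-\psi_i|^p$. This proves \eqref{eq:gnorm}. \qed

\subsection{Proof of Lemma~\ref{lem:dual}}

For $p=1$ take $c_1=1$. Since $|a|=\varphi(a)a$ and $|\varphi(a)|\le1$,
\[
|z|\le|z-a|+\varphi(a)a=|z-a|+\varphi(a)(a-z)+\varphi(a)z\le2|z-a|+\varphi(a)z .
\]

Now let $p>1$ and $h(z)=|z|^p-C_p^p|z-1|^p$. If $W$ is bounded with mean zero, then $Z=W-1$ satisfies $Z-\E Z=W$, so \eqref{eq:Cp} gives $\E h(W)\le0$. Apply this to the mean zero variable supported on two points $v<0<u$. We get $|v|\,h(u)+u\,h(v)\le0$, that is,
\[
h(u)/u\le h(v)/v\qquad\text{for all } v<0<u .
\]
Define $c_p=\sup_{u>0}h(u)/u$. Then $h(z)\le c_pz$ for $z>0$ by definition, for $z<0$ by the last display, and for $z=0$ because $h(0)<0$. Taking $u=1$ and $v=-1$ gives
\[
1=h(1)\le c_p\le-h(-1)=(2C_p)^p-1\le4^p .
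\]
For $a\ne0$, multiply $h(z/a)\le c_pz/a$ by $|a|^p$ to obtain \eqref{eq:dual}. For $a=0$, \eqref{eq:dual} holds because $C_p\ge1$.

For the converse, note that $C_p>1$, so the supremum in \eqref{eq:Cp} may be restricted to variables with $\E Z\neq0$. By scaling we may assume $\E Z=-1$. Substituting $z=Z+1$ and taking expectations gives $\E|Z-\E Z|^p\le C^p\,\E|Z|^p$. \qed

\subsection{Proof of Proposition~\ref{prop:moment}}

Let $\mathcal F_t$ be generated by $Y^{(1)},\dots,Y^{(t)}$. Then $\psi^{(t)}$ and $g_j^{(t)}$ are $\mathcal F_{t-1}$-measurable. Given $\mathcal F_{t-1}$, the variable $\ip{g_j^{(t)}}{Y^{(t)}-\eta}$ is centered Gaussian with variance $Ts^2\|g_j^{(t)}\|_2^2$. Therefore
\[
\E\big[w^{(t)}_{jk}\mid\mathcal F_{t-1}\big]=w^{(t-1)}_{jk}\,e^{x_{jk}},\qquad
x_{jk}=\frac{\beta_k}{T}\ip{g_j^{(t)}}{\eta-\psi^{(t)}} .
\]
By the definition of $\lambda^{(t)}$ and \eqref{eq:balance}, we have $\sum_{j,k}w^{(t-1)}_{jk}\beta_kg_j^{(t)}=0$. Hence
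\begin{equation}\label{eq:zero}
\sum_{j,k}w^{(t-1)}_{jk}x_{jk}=0 .
\end{equation}

The assumption on $\eta$ and Lemma~\ref{lem:bary} give
\[
\|\eta-\psi^{(t)}\|_1\le\|\eta-\psi^{(t)}\|_p\le\frac{B}{C_p-1}+B=\frac{BC_p}{C_p-1}.
\]
Also $\beta_k\|g_j^{(t)}\|_\infty\le2^{K-1}/s\le4^{K-1}/B$. By the choice of $T$ in \eqref{eq:param}, it follows that $|x_{jk}|\le T^{-1/2}\le1$. Using $e^x\le1+x+x^2$ for $|x|\le1$ together with \eqref{eq:zero}, we obtain
\[
\E\Big[\sum_{j,k}w^{(t)}_{jk}\ \Big|\ \mathcal F_{t-1}\Big]\le\Big(1+\frac1T\Big)\sum_{j,k}w^{(t-1)}_{jk}.
\]
The initial weights sum to one, so $\E\sum_{j,k}w^{(T)}_{jk}\le e$. With $N_j=\frac1T\sum_t\ip{g_j^{(t)}}{Y^{(t)}-\eta}$, this reads
\begin{equation}\label{eq:m1}
\E\sum_{j,k}\frac{\pi_j}{K}\exp\Big(\beta_kG_j+\beta_kN_j-\frac{\beta_k^2s^2}{2}U_j^2\Big)\le e .
\end{equation}
The same conditional Gaussian computation, applied for $t=T,T-1,\dots,1$, gives
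\begin{equation}\label{eq:m2}
\E\sum_{j,k}\frac{\pi_j}{K}\exp\Big(-\beta_kN_j-\frac{\beta_k^2s^2}{2}U_j^2\Big)=1 .
\end{equation}
The exponential in the proposition is the geometric mean of those in \eqref{eq:m1} and \eqref{eq:m2}. The Cauchy--Schwarz inequality completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

Write $o_j=\|f_j-\eta\|_p$, $\eps_j=\eps_j(\delta)$, $r_j=r_j(\delta)$, and
\[
R^p=\frac1T\sum_{t=1}^T\|\psi^{(t)}-\eta\|_p^p .
\]
By convexity $\|\hat\eta-\eta\|_p\le R$, so it suffices to bound $R$. Minkowski's inequality and Lemma~\ref{lem:bary} give
\begin{equation}\label{eq:mink}
R\le o_j+D_j,\qquad D_j\le R+o_j,\qquad D_j\le B .
\end{equation}
If $o_j>B/(C_p-1)$ for all $j$, then $R\le o_j+B\le C_po_j$ for all $j$, and we are done. So assume the condition of Proposition~\ref{prop:moment}.

\emph{Step 1: bounding $G_j$.} Let $\ell_j=\log(2K/(\pi_j\delta))$, so that $\eps_j=s\sqrt{\ell_j}$. By Proposition~\ref{prop:moment} and Markov's inequality, with probability at least $1-\delta$,
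\begin{equation}\label{eq:event}
G_j\le\frac{2\ell_j}{\beta_k}+\beta_ks^2U_j^2\qquad\text{for all } j\text{ and } k .
\end{equation}
We work on this event and fix $j$. If $r_j\ge B$, then $R\le o_j+r_j$ by \eqref{eq:mink}. So assume $r_j<B$.

Let $\beta^*=\sqrt{2\ell_j}/(sU_j)\in(0,\infty]$. Since $U_j\le B^{p-1}$ and $2\ell_j\ge1$, we have $\beta^*\ge\beta_0$. Take the largest $k$ with $\beta_k\le\beta^*$. The second term in \eqref{eq:event} is then at most $\sqrt2\,\eps_jU_j$. If $k<K-1$, then $\beta_k>\beta^*/2$ and the first term is at most $2\sqrt2\,\eps_jU_j$. If $k=K-1$, then $\beta_k\ge1/(s^2B^{p-2})$ and the first term is at most $2\eps_j^2B^{p-2}$. In both cases
\[
G_j\le5\,\eps_jU_j+2\,\eps_j^2B^{p-2}.
\]

Let $q=\max(1,p/2)$. If $p<2$, then \eqref{eq:gnorm} and Jensen's inequality give $U_j\le D_j^{p-1}$, and $\eps_j^2B^{p-2}\le r_j^p$ because $\eps_j=r_j<B$. If $p>2$, then \eqref{eq:gnorm} gives $\eps_jU_j\le r_j^{p/2}D_j^{p/2}$, and $\eps_j^2B^{p-2}=r_j^p$. Thus for all $p\neq2$,
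\begin{equation}\label{eq:G}
G_j\le7\,r_j^q\,\max(D_j,r_j)^{p-q}.
\end{equation}

\emph{Step 2: bounding $R$.} Averaging \eqref{eq:affine} over $t$ gives
\[
R^p-(C_po_j)^p\le c_pG_j .
\]
There is nothing to prove unless $R>\max(C_po_j,r_j)$. In that case $\max(D_j,r_j)\le2R$ by \eqref{eq:mink}, and $(C_po_j)^p\le R^{p-q}(C_po_j)^q$. Hence \eqref{eq:G} yields
\[
R^{p-q}\big(R^q-(C_po_j)^q\big)\le7c_p\,r_j^q\,(2R)^{p-q}.
\]
Since $c_p\le4^p$, $p\le2q$ and $q\ge1$, we have $7c_p2^{p-q}\le7\cdot32^q\le224^q$. Therefore $R^q\le(C_po_j)^q+(224\,r_j)^q$, which implies
\begin{equation}\label{eq:R}
R\le C_po_j+224\,r_j .
\end{equation}

\emph{Step 3: expectation.} The algorithm does not depend on $\delta$, so \eqref{eq:R} holds at every confidence level. For fixed $j$, the variable $R-C_po_j$ is therefore stochastically dominated by $224\,r_j(V)$, where $V$ is uniform on $(0,1)$. The function $r_j(\delta)$ is concave in $\log(1/\delta)$, and $\E\log(1/V)=1$. Jensen's inequality gives $\E\,r_j(V)\le r_j(1/e)$. \qed

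\subsection{Proof of Corollary~\ref{cor:select}}

We keep the notation of the previous proof. In the two cases set aside there, the claim follows from $\|f_{\hat\jmath}-\eta\|_p\le o_j+B$. Otherwise \eqref{eq:G} and \eqref{eq:R} hold on the event \eqref{eq:event}. By H\"older's inequality,
\[
\|f_j-\psi^{(t)}\|_p^p=\ip{g_j^{(t)}}{f_j-\psi^{(t)}}
\le\|f_j-\psi^{(t)}\|_p^{p-1}\,o_j+\ip{g_j^{(t)}}{\eta-\psi^{(t)}} .
\]
Averaging over $t$ and using Jensen's inequality, we get $D_j^p\le D_j^{p-1}o_j+G_j$. If $D_j\ge r_j$, then \eqref{eq:G} gives $D_j-o_j\le7r_j^qD_j^{1-q}\le7r_j$. So $D_j\le o_j+7r_j$ in all cases. By Minkowski's inequality,
\[
\|f_{\hat\jmath}-\eta\|_p\le R+D_{\hat\jmath}\le R+D_j\le(C_p+1)\,o_j+231\,r_j . \qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:lower}}

We may assume $C\ge1$. Choose a finitely valued random variable $Z$ with $\|Z\|_{L^p}=1$, and set
\[
\mu=\E Z,\qquad W=Z-\mu,\qquad \rho=\|W\|_{L^p},\qquad w=\max|W| .
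\]
Simple functions are dense in $L^p$, so $\rho$ can be taken arbitrarily close to $C_p$. We require $\rho>C$ for the first claim and $2\rho-1>C$ for the second. In either case $\rho>1$, so $\mu\ne0$.

Let $\theta=n^{-1/6}/(2w)$ and $b=\sigma\theta$. Let $J$ be a uniform random sign, and let $W_1,\dots,W_n$ be independent copies of $W$, independent of $J$. Put
\[
\eta=Jb\,(W_1,\dots,W_n),\qquad f_{\pm}=\mp b\mu\,(1,\dots,1).
\]
The coordinates of $\eta-f_J$ are $Jb(W_i+\mu)$. By the law of large numbers,
\begin{equation}\label{eq:opt}
\|f_J-\eta\|_p/b\to1\quad\text{in probability.}
\end{equation}

\emph{Step 1: the sign is hidden.} Given $J=\pm1$, the variables $Y_i/\sigma$ are i.i.d.\ with density
\[
q_\pm(y)=\E\exp\big(\pm\theta Wy-\theta^2W^2/2\big)
\]
with respect to the standard normal law $\gamma$. Since $\E W=0$ and $\theta w\le1$, Jensen's inequality gives $q_\pm\ge e^{-1/2}$. Let $W'$ be an independent copy of $W$. Then $\E WW'=0$, and $|\sinh x-x|\le|x|^3/5$ for $|x|\le1$. Hence
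\[
\int(q_+-q_-)^2\,d\gamma=4\,\E\sinh(\theta^2WW')\le\frac45(\theta w)^6=\frac1{80\,n}.
\]
The $\chi^2$ divergence between the two laws of one coordinate is thus at most $e^{1/2}/(80n)$. So the Kullback--Leibler divergence between the two laws of $Y$ is at most $e^{1/2}/80<0.021$. By Pinsker's inequality, their total variation distance is below $0.11$. Every test $\hat J$ therefore satisfies
\begin{equation}\label{eq:test}
\Prob(\hat J\ne J)\ge0.44 .
\end{equation}

\emph{Step 2: general estimators.} Let $u$ be the vector $\hat\eta/b$ with each coordinate clipped to $[-w,w]$. Clipping cannot increase the error, so
\[
\|\hat\eta-\eta\|_p^p/b^p\ge S:=\frac1n\sum_{i=1}^n|u_i-JW_i|^p .
\]
Define $A_\pm=\frac1n\sum_i\E_{W'}|u_i\mp W'|^p$, where only a fresh copy $W'$ is integrated out. Convexity gives $|x-y|^p+|x+y|^p\ge2|y|^p$, so $A_++A_-\ge2\rho^p$. Let $\hat J$ be a sign at which $A_\pm$ is smallest. This is a test, and $\hat J\ne J$ implies $A_J\ge\rho^p$. By \eqref{eq:test},
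\begin{equation}\label{eq:A}
\Prob(A_J\ge\rho^p)\ge0.44 .
\end{equation}

We next compare $S$ with $A_J$. Condition on $Y$, $J$ and the internal randomness of the estimator. Then $u$ is fixed, the $W_i$ are independent, and the conditional law of $W_i$ depends only on $(Y_i,J)$. Let $\tau_i$ be the total variation distance between this law and the law of $W$. Its expectation equals the expected distance between the law of $Y_i$ given $(W_i,J)$ and the law of $Y_i$ given $J$. Two unit variance Gaussians whose means differ by at most $2\theta w$ are at distance at most $\theta w$, so $\E\tau_i\le\theta w$.

Each term of $S$ lies in $[0,(2w)^p]$. Hence the conditional mean of $S$ is within $(2w)^p\frac1n\sum_i\tau_i$ of $A_J$, and its conditional variance is at most $(2w)^{2p}/n$. It follows that
\begin{equation}\label{eq:SA}
\E|S-A_J|\le(2w)^p\big(\theta w+n^{-1/2}\big),
\end{equation}
which tends to zero uniformly over estimators.

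Choose $\kappa>0$ with $\rho-\kappa-C(1+\kappa)\ge\kappa$. By \eqref{eq:opt}, \eqref{eq:A} and \eqref{eq:SA}, for all large $n$, with probability at least $1/3$ we have both
\[
\|\hat\eta-\eta\|_p\ge b(\rho-\kappa)\qquad\text{and}\qquad\|f_J-\eta\|_p\le b(1+\kappa).
\]
On this event $\|\hat\eta-\eta\|_p\ge C\min_j\|f_j-\eta\|_p+\kappa b$. The probability is an average over $\eta$, so it is at least $1/3$ for some fixed $\eta$. This proves the first claim with $c=\kappa/(2w)$ and $c'=|\mu|/(2w)$.

\emph{Step 3: selection rules.} An estimator with values in the dictionary is a test of $J$. By \eqref{eq:test} it returns $f_{-J}$ with probability at least $0.44$. The coordinates of $\eta-f_{-J}$ are $Jb(W_i-\mu)$, so $\|f_{-J}-\eta\|_p/b$ converges in probability to
\[
\|W-\mu\|_{L^p}=\|2W-Z\|_{L^p}\ge2\rho-1>C .
\]
Combining this with \eqref{eq:opt}, we conclude as in Step 2. \qed

\subsection{Proof of Proposition~\ref{prop:fano}}

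By the Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy09}, there are $M\le2^{m/8}$ vectors in $\{0,1\}^m$ with pairwise Hamming distances at least $m/8$. Multiply them by $B$ and pad them with zeros to form the dictionary. Any two of its elements are at $\ell_p$ distance at least
\[
B\Big(\frac{m}{8n}\Big)^{1/p}=B^{1-2/p}\Big(\frac{\sigma^2\log M}{32\,n}\Big)^{1/p}.
\]
The Kullback--Leibler divergence between the corresponding laws of $Y$ is at most $mB^2/(2\sigma^2)=\frac18\log M$. An estimate whose error is less than half the displayed distance identifies $\eta$. By Fano's inequality, for some $\eta$ in the dictionary this fails with probability at least
\[
1-\frac18-\frac{\log2}{\log M}\ge\frac38 .
\]
For $m=n$, half the distance is $\frac12\,8^{-1/p}B\ge\frac{\sigma}{32}\sqrt{(\log M)/n}$. \qed

\end{document}
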